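\documentclass[a4paper,10pt]{amsart}
\usepackage{amssymb,amsmath,amsfonts,amsthm}

\theoremstyle{plain}
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\def\cE{{\mathcal E}}
\def\cP{{\mathcal P}}
\def\cQ{{\mathcal Q}}
\def\cW{{\mathcal W}}
\def\Nc{N/\cW^c}
\def\fc{f_c}
\def\vep{\varepsilon}
\def\supp{\operatorname{supp}}

\title[Physical measures for one-dimensional center]
{Physical measures for one-dimensional\\ center direction: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Viana and Yang proved that an accessible partially hyperbolic $C^k$, $k>1$ diffeomorphism,
whose center leaves form a circle bundle and whose center stable foliation is absolutely
continuous, has finitely many physical measures, and that these describe almost every orbit.
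Over each attractor of the leaf space, the center is either isometric or mostly contracting.
We give a short proof of this theorem in its full generality.

Beyond the basic properties of the invariant foliations and of Gibbs $u$-states, the argument
uses only conditional entropy, the ergodic theorem and classical real analysis.
The case of the invariance principle that we need is proved in the text, positive center
exponents require no separate treatment, and Pesin theory enters only through the
Bernoulli property.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Consider a diffeomorphism $f$ of a compact Riemannian manifold $N$. The \emph{basin} $B(m)$ of
an invariant probability $m$ consists of the points $x$ whose \emph{empirical measures}
$$
\frac 1n\sum_{j=0}^{n-1}\delta_{f^j(x)}
$$
converge to $m$ in the weak$^*$ topology. One calls $m$ \emph{physical} when $B(m)$ has positive
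volume. For partially hyperbolic maps, Bonatti, Viana~\cite{BV} and Alves, Bonatti,
Viana~\cite{ABV} obtained finitely many physical measures by assuming asymptotic contraction, or
asymptotic expansion, along the center. Viana, Yang~\cite{VY} found a setting with
one-dimensional center where neither assumption is needed. Our purpose is to give a simpler
proof of their theorem.

The model case is the following. Let $f_0(x,t)=(g_0(x),h_0(x,t))$ be a partially hyperbolic
$C^k$, $k>1$ skew-product on $N=M\times S^1$, whose center bundle is tangent to the circles and
whose base map $g_0$ is a transitive Anosov diffeomorphism.

\begin{main}[Viana, Yang]\label{t.A}
Let $f$ be sufficiently $C^k$ close to $f_0$, accessible, and with absolutely continuous center
stable foliation. Then $f$ has finitely many physical measures, all of them ergodic, and almost
every point of $N$ is in the basin of one of them. Either all of them have negative center
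Lyapunov exponent, or there is just one and its center exponent is zero.
\end{main}

This is a special case of the main theorem of \cite{VY}, a dichotomy for circle bundles that we
state as Theorem~\ref{t.B} and prove in three steps.

The first step concerns the conditional measures of an ergodic measure on the center leaves.
They are invariant under unstable holonomy as soon as a certain difference $\Delta$ of two
entropies vanishes. Counting arcs shows that $\Delta=0$ if the center exponent is non-positive.
The martingale theorem shows that $\Delta=0$ for every Gibbs $u$-state, whatever its exponent.
We apply the first fact to $f^{-1}$ and the second one to $f$, and find that a Gibbs $u$-state
with \emph{non-negative} exponent is invariant under both holonomies.

In the second step, accessibility turns such a measure into an invariant metric on the center
leaves, because a measure on the circle that is preserved by a transitive group of $C^1$
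diffeomorphisms has a continuous density.

The third step handles the remaining case, where all the exponents are negative. Then each basin
contains center arcs around its typical points, and Lusin's theorem yields both finiteness and
the covering of almost every orbit.

\section{Statement of results}

Throughout, $k>1$ is a real number.

\subsection{Basic concepts}

We say that $f$ is \emph{partially hyperbolic} when $TN$ has a continuous invariant splitting
$E^s\oplus E^c\oplus E^u$ into non-zero bundles such that, for some $C>0$ and $\lambda<1$,
$$
\|Df^n v^s\|\le C\lambda^n\min\{1,\|Df^n v^c\|\},\qquad
\|Df^{-n} v^u\|\le C\lambda^n\min\{1,\|Df^{-n} v^c\|\}
$$
for all $n\ge0$ and all unit vectors $v^*\in E^*$ based at a common point. The three bundles are
H\"older continuous, and $E^s$, $E^u$ are tangent to invariant foliations $\cW^s$, $\cW^u$.
These foliations are \emph{absolutely continuous}: their holonomies between transversals
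preserve sets of zero volume. We shall also use that a Borel set with zero volume in every leaf
of $\cW^u$ has zero volume in $N$. See \cite{BP,HPS}.

The map is \emph{dynamically coherent} when $E^c\oplus E^s$ and $E^c\oplus E^u$ are tangent to
invariant foliations $\cW^{cs}$ and $\cW^{cu}$, which then intersect along a center foliation
$\cW^c$. Let $\cP_1^k(N)$ be the set of partially hyperbolic, dynamically coherent $C^k$
diffeomorphisms whose center leaves are circles and form a continuous fiber bundle over the
leaf space $\Nc$. For these maps we write
$$
J_n(x)=\|Df^n\mid E^c_x\|,\qquad J=J_1,\qquad \lambda^c(m)=\int\log J\,dm ,
$$
and call $\lambda^c(m)$ the \emph{center exponent} of the invariant probability $m$.
An \emph{$su$-path} is a concatenation of finitely many curves, each inside a leaf of $\cW^s$ or
$\cW^u$. The map is \emph{accessible} if every two points are the ends of an $su$-path.

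\subsection{The leaf space}

Let $f\in\cP_1^k(N)$. Denote by $\pi:N\to\Nc$ the projection and by $\fc$ the map induced on
$\Nc$, which we equip with the Hausdorff distance $d$. Points of $\Nc$ are also regarded as
circles in $N$. The stable set $W^s(\xi)$ consists of the points forward asymptotic to $\xi$,
and $W^s_\vep(\xi)$ of those whose forward orbit stays within $\vep$ of that of $\xi$. Unstable
sets are defined using $\fc^{-1}$. For $E\subset\Nc$, let $W^s(E)=\bigcup_{\xi\in E}W^s(\xi)$.
The following standard facts form the setting in which the theorem is stated; see
\cite[Sections~2.2 and~5.1]{VY}, \cite{BB} and \cite[Chapter~7]{Ru}.

First, $\fc$ is a hyperbolic homeomorphism. There are $0<\delta<\vep$ such that distances in
$W^s_\vep(\xi)$ and $W^u_\vep(\xi)$ are contracted at a uniform exponential rate by $\fc$ and
$\fc^{-1}$, respectively. The set $W^s_{2\vep}(\xi)\cap W^u_{2\vep}(\eta)$ never has more than
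one point. If $d(\xi,\eta)\le\delta$ then $W^s_\vep(\xi)\cap W^u_\vep(\eta)$ does contain a
point $[\xi,\eta]$, which is a continuous function of $(\xi,\eta)$.

Second, for $*\in\{s,u\}$, the map $\pi$ sends each leaf $\cW^*(x)$ bijectively onto
$W^*(\pi(x))$. So, for $\eta\in W^*(\xi)$, sliding along $\cW^*$ defines a homeomorphism
$h^*_{\xi,\eta}:\xi\to\eta$, called \emph{holonomy}. Holonomies commute with $f$. For
$\eta\in W^*_\vep(\xi)$, the point $h^*_{\xi,\eta}(x)$ is at bounded distance from $x$ inside
$\cW^*(x)$ and is continuous in $(\xi,\eta,x)$. When $d(\zeta,\xi)\le\delta$ we put
$$
T_{\zeta,\xi}=h^s_{[\xi,\zeta],\xi}\circ h^u_{\zeta,[\xi,\zeta]}:\zeta\to\xi .
$$
Note that $T_{\zeta,\xi}=h^*_{\zeta,\xi}$ if $\xi\in W^*_\vep(\zeta)$.

Third, by the spectral decomposition, $\fc$ has finitely many \emph{attractors}. They are the
compact invariant transitive sets that are unions of unstable sets. The stable set
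$W^s(\Lambda)$ of an attractor $\Lambda$ is open, and consists of all points whose forward orbit
converges to $\Lambda$. Write $\cW^c(\Lambda)=\pi^{-1}(\Lambda)$. The stable set of
$\cW^c(\Lambda)$ is $\pi^{-1}(W^s(\Lambda))$.

We call $f$ \emph{accessible on $\Lambda$} if any two points over the same connected component
of $\Lambda$ are the ends of an $su$-path whose corners lie over that component. The center is
\emph{mostly contracting} on $\cW^c(\Lambda)$ if $\limsup_n n^{-1}\log J_n<0$ on a positive
volume subset of every disk of a strong unstable leaf contained in $\cW^c(\Lambda)$.

\subsection{Physical measures}

This is the theorem of \cite[Section~2.3]{VY}.

\begin{main}[Viana, Yang]\label{t.B}
Suppose that $f\in\cP_1^k(N)$ is accessible on every attractor and that $\cW^{cs}$ is absolutely
continuous. Then each attractor $\Lambda$ satisfies one of the following alternatives.
\begin{itemize}
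\item[(a)] There is a continuous $Df$-invariant Riemannian metric on $E^c\mid\cW^c(\Lambda)$.
Exactly one physical measure is supported in $\cW^c(\Lambda)$. It is ergodic, its center
exponent is zero, and its basin has full volume in the stable set of $\cW^c(\Lambda)$.
\item[(b)] The center is mostly contracting on $\cW^c(\Lambda)$. Finitely many physical measures
are supported in $\cW^c(\Lambda)$. They are ergodic, Bernoulli for some iterate, and have
negative center exponent. Their basins cover a full volume subset of the stable set of
$\cW^c(\Lambda)$.
\end{itemize}
Almost every point of $N$ belongs to the basin of one of these measures.
\end{main}

The metric in (a) induces on each center leaf an invariant distance that is Lipschitz equivalent
to the ambient one and varies continuously with the leaf, which is the formulation in \cite{VY}.
In (b), \emph{Bernoulli for some iterate} means that, for some $l\ge1$, the ergodic components
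of the measure under $f^l$ are Bernoulli.

Theorem~\ref{t.A} follows at once. By the stability theorem of Hirsch, Pugh, Shub~\cite{HPS},
every $f$ near $f_0$ is in $\cP_1^k(N)$ and $\fc$ is conjugate to $g_0$. So the whole leaf space
is the only attractor.

Let us compare with earlier proofs. The one in \cite{VY} considers three cases. Positive
exponents are excluded by an argument with hyperbolic times, periodic center leaves and Katok's
theorem on periodic orbits. For zero exponents it applies the invariance principle of Avila,
Viana~\cite{AV}, together with a uniform bound on $su$-paths. For negative exponents it applies
\cite{BV}, which rests on Pesin theory. Crovisier, Poletti~\cite{CP} obtained versions of the
theorem for non-compact center leaves. They also exclude positive exponents separately, and
their invariance principle relies on the entropy theory of Ledrappier, Young~\cite{LY}.
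None of these tools is used below.

Several of our ideas do come from earlier work. The plan of building invariant conditional
measures and then applying accessibility is that of \cite{VY}. Case (i) of
Proposition~\ref{p.invariance} is an instance of the invariance principle of
Ledrappier~\cite{Le86} and Avila, Viana~\cite{AV}; see \cite{Le26,BRH} for its history and
refinements. The partitions and the entropy difference used to prove it are those of Tahzibi,
Yang~\cite{TY} and \cite{CP}, and our estimate is modeled on the proof of Ruelle's entropy
inequality. Case (ii) is known for skew-products \cite{TY,Ob}, where Costa, Poletti~\cite{CoP}
combined it with \cite{AV} to treat all non-negative exponents together. The same scheme is used
for measures of maximal entropy in \cite{TY,UVY}. The passage to continuous conditional measures
is the Hopf argument of \cite{AV}, and the use of homogeneity to gain smoothness comes from
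Avila, Viana, Wilkinson~\cite{AVW}.

What we add is the proof of case (ii) from absolute continuity of $\cW^{cs}$ alone, the direct
derivation of both cases from one quantity, and the elementary argument of
Section~\ref{ss.negative}. The results of \cite{VY} on robust absolute continuity are not
discussed here.

\section{Gibbs $u$-states}

From now on $f\in\cP_1^k(N)$. A \emph{Gibbs $u$-state} is an invariant probability whose
conditional measures along $\cW^u$ are absolutely continuous with respect to leaf volume.
We take the following classical properties from Pesin, Sinai~\cite{PS} and
\cite[Section~11.2]{BDV}; see \cite{CYZ} for a treatment in class $C^k$, $k>1$.

\begin{proposition}\label{p.gibbs}
Let $m$ be a Gibbs $u$-state.
\begin{enumerate}
\item Suppose that, for almost every $x$, the atom $\alpha(x)$ of a measurable partition is a
bounded neighborhood of $x$ in $\cW^u(x)$. Then the conditional measures of $m$ are equivalent
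to leaf volume on the atoms. A Borel set has zero measure if and only if it has zero volume in
$\cW^u(x)$ for $m$-almost every $x$.
\item The support of $m$ is a union of leaves of $\cW^u$.
\item Almost every ergodic component of $m$ is a Gibbs $u$-state. The set of all Gibbs
$u$-states is weak$^*$ compact.
\item In every leaf of $\cW^u$, for almost every point, all the accumulation points of the
empirical measures are Gibbs $u$-states.
\end{enumerate}
\end{proposition}

Say that $E\subset\Nc$ is \emph{$u$-null} if $\pi^{-1}(E)$ has zero volume in every leaf of
$\cW^u$. Given an invariant probability $m$, we denote $\mu=\pi_*m$ and let $\{m_\xi\}$ be the
conditional measures of $m$ on the center leaves. They satisfy $f_*m_\xi=m_{\fc(\xi)}$ for
$\mu$-almost every $\xi$. We call $m$ \emph{$u$-invariant} if there is a set $G$ with $\mu(G)=1$
such that
$$
(h^u_{\xi,\eta})_*m_\xi=m_\eta\quad\text{for all $\xi,\eta\in G$ with $\eta\in W^u(\xi)$.}
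$$
We define \emph{$s$-invariant} measures in the same way. The goal of this section is to prove
three propositions, none of which involves accessibility.

\begin{proposition}\label{p.projection}
Suppose $\cW^{cs}$ is absolutely continuous and $m$ is an ergodic Gibbs $u$-state. Then
$\Lambda=\supp\mu$ is an attractor, and $W^s(\Lambda)\setminus W^s(G)$ is $u$-null for every
$G\subset\Lambda$ with $\mu(G)=1$. All the ergodic Gibbs $u$-states supported in
$\cW^c(\Lambda)$ project to $\mu$.
\end{proposition}

\begin{proposition}\label{p.invariance}
An ergodic probability $m$ is $u$-invariant in each of the following cases:
\begin{itemize}
\item[(i)] $\lambda^c(m)\le0$;
\item[(ii)] $m$ is a Gibbs $u$-state and $\cW^{cs}$ is absolutely continuous.
\end{itemize}
\end{proposition}

\begin{proposition}\label{p.continuous}
Suppose $\cW^{cs}$ is absolutely continuous and $m$ is an ergodic Gibbs $u$-state with
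$\lambda^c(m)\ge0$. Then the $m_\xi$ may be chosen to depend continuously on
$\xi\in\Lambda=\supp\mu$, and to be invariant under $f$ and under all stable and unstable
holonomies between leaves in $\Lambda$.
\end{proposition}

\subsection{Projection to the leaf space}

The set $\pi^{-1}(W^s(\xi))$ lies in one center stable leaf, and the holonomy relation between
two strong unstable leaves is generated by countably many local holonomy maps. Thus absolute
continuity of $\cW^{cs}$ has the following consequence, which is the only one we use:
\begin{equation}\label{eq.ac}
\begin{gathered}
\text{if $E\subset W^u(\pi(x))$ and $\pi^{-1}(E)$ has zero volume in $\cW^u(x)$,}\\
\text{then $W^s(E)$ is $u$-null.}
\end{gathered}
\end{equation}
Let $m$ be a Gibbs $u$-state. By Proposition~\ref{p.gibbs}(1), every $u$-null Borel set has zero
$\mu$-measure. Given $G$ with $\mu(G)=1$, call $\zeta\in G$ \emph{typical for $G$} if
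$W^s(W^u(\zeta)\setminus G)$ is $u$-null. By Proposition~\ref{p.gibbs}(1) and \eqref{eq.ac},
$\mu$-almost every point is typical. In particular, typical points are dense in $\supp\mu$.

\begin{proof}[Proof of Proposition~\ref{p.projection}]
The set $\Lambda$ is transitive because $\mu$ is ergodic, and it is a union of unstable sets by
Proposition~\ref{p.gibbs}(2). So it is an attractor.

We may shrink $G$ to an invariant set. Take a countable invariant set $Z$ of typical points that
is dense in $\Lambda$. Every $\eta\in W^s(\Lambda)$ has an iterate within $\delta$ of $Z$.
Taking the bracket and iterating back, we see that $W^s(\eta)$ meets $W^u(\zeta)$ for some
$\zeta\in Z$. Therefore
$$
W^s(\Lambda)\setminus W^s(G)\subset\bigcup_{\zeta\in Z}W^s\big(W^u(\zeta)\setminus G\big),
$$
which is $u$-null.

Apply this to $G=\Lambda\cap B(\mu)$. Since the basin $B(\mu)$ is a union of stable sets,
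$\Lambda\setminus B(\mu)$ is $u$-null. Hence, if $m'$ is any ergodic Gibbs $u$-state supported
in $\cW^c(\Lambda)$, then the ergodic measure $\pi_*m'$ gives full weight to $B(\mu)$, and so it
equals $\mu$.
\end{proof}

\subsection{Smoothness of holonomies}

The next lemma is well known, and holds in greater generality \cite{Br}. We include the proof
for one-dimensional center. The length of a center arc $I$ is denoted $|I|$. Since $E^c$ is
uniformly continuous, the ratio between $|I|$ and the distance between the endpoints of $I$
tends to $1$ when the diameter of $I$ tends to zero.

\begin{lemma}\label{l.smooth}
Every $h^*_{\xi,\eta}$ is a $C^1$ diffeomorphism. The norm of its derivative at $x$ is a
continuous function of $(\xi,\eta,x)$ on the compact set where $\eta\in W^*_\vep(\xi)$ and
$x\in\xi$.
\end{lemma}

\begin{proof}
By symmetry and invariance, it suffices to consider $h=h^s_{\xi,\eta}$ with
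$\eta\in W^s_\vep(\xi)$. We prove that
\begin{equation}\label{eq.derivative}
|h'(x)|=\prod_{j=0}^\infty\frac{J(f^j(x))}{J(f^j(h(x)))}.
\end{equation}
As $\log J$ is H\"older, the product converges uniformly to a positive continuous function, so
this implies the lemma.

Replacing $f$ by an iterate, suppose $\|Df\mid E^s\|\le\sigma/4$, where
$\sigma=\min\{1,J\}/2$. Put $\sigma_j=\sigma(x)\cdots\sigma(f^{j-1}(x))$, so that
$\sigma_j\le2^{-j}\min\{1,J_j(x)\}$. For a short arc $I\subset\xi$ containing $x$, let $n$ be
the first time when $|f^n(I)|>\sigma_n$. Before that time $|f^j(I)|\le2^{-j}$, so distortion is
bounded and $|f^j(I)|\ge c\,|I|\,J_j(x)\ge c\,|I|\,2^j\sigma_j$ for some constant $c>0$. Thus
$n$ is finite. Clearly $n\to\infty$ as $|I|\to0$.

Join each $z\in I$ to $h(z)$ by a path of bounded length in $\cW^s(z)$. For $j\le n$, the $j$th
iterate of the path lies within $O(2^{-j})$ of $f^j(x)$. So, apart from a bounded number of
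initial times, the next iteration multiplies its length by at most $\sigma(f^j(x))/2$. Hence the
$n$th iterate has length $O(2^{-n}\sigma_n)=o(|f^n(I)|)$. The arcs $f^n(I)$ and $f^n(h(I))$ thus
have small diameter, and their endpoints agree up to $o(|f^n(I)|)$. It follows that the ratio of
their lengths tends to $1$. By the mean value theorem, there are $z\in I$ and $w\in h(I)$ with
$$
\frac{|h(I)|}{|I|}=\frac{|f^n(h(I))|}{|f^n(I)|}\prod_{j=0}^{n-1}\frac{J(f^j(z))}{J(f^j(w))}.
$$
The logarithm of the $j$th factor of the product is $O(2^{-\gamma j})$, where $\gamma$ is a
H\"older exponent of $\log J$. Letting $|I|\to0$, dominated convergence gives
\eqref{eq.derivative}.
\end{proof}

Consequently, the maps $T_{\zeta,\xi}$ are $C^1$ diffeomorphisms, uniformly bi-Lipschitz, and
$|T_{\zeta,\xi}'(x)|$ is continuous in $(\zeta,\xi,x)$.

\subsection{An entropy gap}

Let $m$ be any ergodic probability. For a measurable partition $\gamma$, write $m^\gamma_x$ for
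the conditional measure on the atom $\gamma(x)$. We use the elementary properties of conditional
entropy $H(\cdot\mid\cdot)$ with respect to $m$, as in \cite{Ro}.

We begin with a partition with small boundary, by a device of Ledrappier, Strelcyn~\cite{LS}.
For any $\zeta\in\Nc$, the sum
$$
\sum_{j\ge1}\mu\{\xi:|d(\xi,\zeta)-r|\le j^{-2}\}
$$
has finite integral with respect to $r$, so it is finite for almost every $r$. Cover $\Nc$ by
finitely many balls with such radii $r<\delta/2$, and let $\cP$ be the partition they generate.
By Borel--Cantelli, for $\mu$-almost every $\xi$ there is $c>0$ such that
\begin{equation}\label{eq.boundary}
\cP(\fc^{-j}(\xi))\ \text{contains the ball of radius $c(1+j)^{-2}$ around $\fc^{-j}(\xi)$,
for all $j\ge0$.}
\end{equation}
Lift $\cP$ to $N$, and define
$$
\cP_n=\bigvee_{j=1}^nf^{-j}\cP,\qquad
\beta=\bigvee_{j\ge0}f^j\cP,\qquad
\alpha(x)=\beta(x)\cap\cW^u(x).
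$$
The atom $\beta(x)$ is a union of center leaves, and it projects into $W^u_\vep(\pi(x))$.
Moreover,
\begin{equation}\label{eq.increasing}
f^{-n}\beta=\beta\vee\cP_n\quad\text{and}\quad f^{-n}\alpha=\alpha\vee\cP_n .
\end{equation}
As $n\to\infty$, the partitions $\beta\vee\cP_n$ increase to the partition into center leaves,
because $W^s_\vep(\xi)\cap W^u_\vep(\xi)=\{\xi\}$.

Next we introduce a coordinate along the center. Choose a leaf $\zeta_P$ in each $P\in\cP$, and
set
$$
\theta(x)=T_{\pi(x),\zeta_P}(x)\in\zeta_P\quad\text{for }\pi(x)\in P.
$$
The point $[\zeta_P,\pi(x)]$ is constant on each atom of $\beta$, by the uniqueness property of
the bracket. Hence two points in the same atom of $\beta$ lie in the same atom of $\alpha$
exactly when they have the same coordinate $\theta$. Cut each circle $\zeta_P$ into $2^l$ arcs
of equal length, by successive bisection, and let $\cQ_l$ be the pull-back of these arcs under
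$\theta$. Then $\beta\vee\cQ_l$ increases to $\alpha$, which is therefore a measurable partition.

Consider the integrable functions
$$
\varphi_n(x)=\log\frac{m^\alpha_x(\cP_n(x))}{m^\beta_x(\cP_n(x))}.
$$
By \eqref{eq.increasing} and the invariance of $m$, for both $\gamma=\alpha$ and $\gamma=\beta$
we have
$$
m^\gamma_x(\cP_{n+1}(x))=m^\gamma_x(\cP_n(x))\;m^\gamma_{f^n(x)}(\cP_1(f^n(x))).
$$
Consequently, writing $\Delta=\int\varphi_1\,dm$,
\begin{equation}\label{eq.additive}
\varphi_n=\sum_{j=0}^{n-1}\varphi_1\circ f^j
\quad\text{and}\quad
n\Delta=H(\cP_n\mid\beta)-H(\cP_n\mid\alpha)\ge0.
\end{equation}
Expanding $H(\cP_n\vee\cQ_l\mid\beta)$ in the two possible orders gives
\begin{equation}\label{eq.symmetry}
\begin{aligned}
\Delta_{n,l}:&=H(\cP_n\mid\beta)-H(\cP_n\mid\beta\vee\cQ_l)\\
&=H(\cQ_l\mid\beta)-H(\cQ_l\mid\beta\vee\cP_n).
\end{aligned}
\end{equation}
The first expression shows that $\Delta_{n,l}$ is non-negative and increases to $n\Delta$ as
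$l\to\infty$.

\begin{lemma}\label{l.gap}
If $\Delta=0$ then $m$ is $u$-invariant.
\end{lemma}

\begin{proof}
All the $\Delta_{n,l}$ vanish, so $\cP_n$ and $\cQ_l$ are conditionally independent given
$\beta$. That is, $m^{\beta\vee\cP_n}_x(Q)=m^\beta_x(Q)$ almost everywhere, for every
$Q\in\cQ_l$. Letting $n\to\infty$, the martingale theorem gives $m_{\pi(x)}(Q)=m^\beta_x(Q)$.
As $l$ is arbitrary,
$$
\theta_*m_{\pi(x)}=\theta_*m^\beta_x\quad\text{for almost every }x.
$$
Take an invariant set $G$ of full $\mu$-measure on which this equality, property
\eqref{eq.boundary} and the relation $f_*m_\xi=m_{\fc(\xi)}$ all hold.

If $\xi,\eta\in G$ are in the same atom of $\beta$ then $\theta_*m_\xi=\theta_*m_\eta$ and
$\theta\circ h^u_{\xi,\eta}=\theta$. Since $\theta$ is injective on $\eta$, we get
$(h^u_{\xi,\eta})_*m_\xi=m_\eta$. For arbitrary $\xi,\eta\in G$ in the same unstable set, the
backward iterates approach each other exponentially fast. By \eqref{eq.boundary},
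$\fc^{-n}(\xi)$ and $\fc^{-n}(\eta)$ are in the same atom of $\beta$ for large $n$. Apply the
previous case to them and push forward by $f^n$.
\end{proof}

\subsection{Vanishing of the gap}

By Lemma~\ref{l.gap}, Proposition~\ref{p.invariance} reduces to showing that $\Delta=0$.

\begin{proof}[Proof of Proposition~\ref{p.invariance}, case (i)]
Fix $n$ and write $\cQ=\cQ_l$. By the second expression in \eqref{eq.symmetry}, the invariance
of $m$ and \eqref{eq.increasing},
$$
\Delta_{n,l}=H(f^{-n}\cQ\mid f^{-n}\beta)-H(\cQ\mid f^{-n}\beta)
\le H(f^{-n}\cQ\mid\cQ\vee f^{-n}\beta).
$$
Let us count the elements of $f^{-n}\cQ$ that meet the atom $A$ of $\cQ\vee f^{-n}\beta$ through
a point $x$. Consider the arc $I=\cQ(x)\cap\cW^c(x)$. Given $y\in A$, let
$z=h^u_{\pi(y),\pi(x)}(y)$. Then $y$ and $z$ lie in the same atom of $f^{-n}\alpha$, and hence
of $\alpha$. So $\theta(f^n(z))=\theta(f^n(y))$ and $\theta(z)=\theta(y)$, the latter implying
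$z\in I$. This proves that
$$
\theta(f^n(A))=\theta(f^n(I)).
$$
On center leaves $\theta$ is uniformly bi-Lipschitz, by Lemma~\ref{l.smooth}. In particular
$|I|=O(2^{-l})$, and so $J_n\le2J_n(x)$ on $I$ if $l$ is large enough, independently of $x$.
Then $\theta(f^n(I))$ is an arc of length $O(J_n(x)2^{-l})$. Therefore $A$ meets at most
$C(1+J_n(x))$ elements of $f^{-n}\cQ$, where $C$ does not depend on $x$, $n$ or $l$.
Letting $l\to\infty$,
$$
n\Delta\le\log C+\int\log(1+J_n)\,dm.
$$
Divide by $n$ and let $n\to\infty$. The ergodic theorem and bounded convergence give
$\Delta\le\max\{0,\lambda^c(m)\}=0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p.invariance}, case (ii)]
By \eqref{eq.boundary}, for almost every $x$ the atom $\alpha(x)$ is a bounded neighborhood of
$x$ in $\cW^u(x)$. It projects bijectively onto $\pi(\beta(x))$. By Proposition~\ref{p.gibbs}(1)
and \eqref{eq.ac}, the Borel subsets of $\pi(\beta(x))$ with zero $\pi_*m^\alpha_x$-measure are
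precisely the $u$-null ones. This class of sets depends only on $\beta(x)$. Since
$\pi_*m^\beta_x$ is the average of the measures $\pi_*m^\alpha_y$ over $y\in\beta(x)$, it is
equivalent to $\pi_*m^\alpha_x$ for almost every $x$.

The partitions $\cP_n$ increase to the point partition of $\pi(\beta(x))$. So, by the martingale
theorem,
$$
\lim_{n\to\infty}\varphi_n(x)=\log\frac{d\,\pi_*m^\alpha_x}{d\,\pi_*m^\beta_x}(\pi(x))
$$
exists and is finite almost everywhere. By \eqref{eq.additive} and the ergodic theorem,
$\Delta=\lim_n\varphi_n/n=0$.
\end{proof}

\subsection{Continuous conditional measures}

\begin{proof}[Proof of Proposition~\ref{p.continuous}]
The measure $m$ is $u$-invariant by case (ii) of Proposition~\ref{p.invariance}. It is
$s$-invariant by case (i) applied to $f^{-1}$. Let $G\subset\Lambda$ be a full measure Borel set
on which both invariance properties hold.

Let $\zeta$ be typical for $G$, and let $V_\zeta$ be the open ball of radius $\delta$ around it
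in $\Lambda$. The set of $\xi\in V_\zeta$ with $[\xi,\zeta]\notin G$ is contained in
$W^s(W^u(\zeta)\setminus G)$, so it has zero $\mu$-measure. Hence
\begin{equation}\label{eq.hopf}
m_\xi=(T_{\zeta,\xi})_*m_\zeta
\end{equation}
for $\mu$-almost every $\xi\in V_\zeta$. The right-hand side is continuous in $\xi$. The balls
$V_\zeta$ cover $\Lambda=\supp\mu$, and two continuous functions that agree almost everywhere on
an open subset of $\Lambda$ agree on all of it. So these functions fit together into a
continuous version of $\{m_\xi\}$, which we use from now on.

Taking $\xi=\zeta$ shows that the new version has the same value as the old one at every typical
$\zeta$. Thus it satisfies \eqref{eq.hopf} for all typical $\zeta$ and all $\xi\in V_\zeta$.
By continuity, \eqref{eq.hopf} holds whenever $\zeta,\xi\in\Lambda$ and $d(\zeta,\xi)<\delta$.
Likewise, $f_*m_\xi=m_{\fc(\xi)}$ holds for every $\xi\in\Lambda$. Now \eqref{eq.hopf} includes
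invariance under local stable and unstable holonomies, and iteration extends it to all
holonomies between leaves in $\Lambda$.
\end{proof}

\section{Finiteness of physical measures}

We now assume the hypotheses of Theorem~\ref{t.B}. Fix an attractor $\Lambda$ and write
$X=\cW^c(\Lambda)$. Let $\cE$ be the set of ergodic Gibbs $u$-states supported in $X$. It is
non-empty, by Proposition~\ref{p.gibbs}(3)--(4). All its elements have the same projection
$\mu$, by Proposition~\ref{p.projection}.

A physical measure supported in $X$ has its basin inside the stable set of $X$, because that set
is an invariant neighborhood of $X$. So, if the basins of finitely many measures cover almost
all of the stable set, then every physical measure supported in $X$ is one of them.

\subsection{Non-negative Lyapunov exponent case}

\begin{proposition}\label{p.isometric}
If $\lambda^c(m)\ge0$ for some $m\in\cE$ then alternative (a) holds.
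\end{proposition}

\begin{proof}
Take $\{m_\xi\}$ as in Proposition~\ref{p.continuous}, and fix $\xi\in\Lambda$. The $su$-paths
that begin and end on $\xi$ and have their corners in $X$ induce a group of $C^1$
diffeomorphisms of $\xi$. This group preserves $m_\xi$, and it is transitive by accessibility.
In particular all points have the same mass, so $m_\xi$ has no atoms.

Parametrize $\xi$ by arc length, lift $m_\xi$ to the real line, and let $\Phi$ be a distribution
function of the lift. Every lift $h$ of an element of the group satisfies
$\Phi\circ h=\pm\Phi+\operatorname{const}$. Being monotone, $\Phi$ is differentiable at some
point. By transitivity it is differentiable at every point, and
\begin{equation}\label{eq.density}
\Phi'(h(t))\,|h'(t)|=\Phi'(t).
\end{equation}
The function $\Phi'$ is the pointwise limit of the continuous functions
$n(\Phi(t+1/n)-\Phi(t))$, so by Baire's theorem it is continuous at some point. By
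\eqref{eq.density} it is continuous at every point. It is not identically zero and so, by
\eqref{eq.density} again, it never vanishes.

Thus every $m_\xi$ has a positive continuous density with respect to arc length. These densities
define a function $\rho$ on $X$. It is continuous, because \eqref{eq.hopf} gives
$$
\rho(T_{\zeta,\xi}(z))=\rho(z)/|T_{\zeta,\xi}'(z)|
$$
and $(\xi,z)\mapsto T_{\zeta,\xi}(z)$ is a homeomorphism from $V_\zeta\times\zeta$ onto
$\pi^{-1}(V_\zeta)$. The relation $f_*m_\xi=m_{\fc(\xi)}$ reads $(\rho\circ f)J=\rho$. So
$\rho\|\cdot\|$ is an invariant metric on $E^c\mid X$, and $\lambda^c(m)=0$.

It follows that the iterates of $f$ are equicontinuous on each leaf $\xi\in\Lambda$, and so
$B(m)\cap\xi$ is closed. For $\xi$ in a set $G$ of full $\mu$-measure, this intersection has
full $m_\xi$-measure, hence it is dense, hence it is all of $\xi$. Basins are unions of strong
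stable leaves, so $B(m)$ contains $\pi^{-1}(W^s(G))$. By Proposition~\ref{p.projection} and the
absolute continuity of $\cW^u$, the basin has full volume in the stable set of $X$.
\end{proof}

\subsection{Negative Lyapunov exponent case}\label{ss.negative}

\begin{proposition}\label{p.contracting}
If $\lambda^c(m)<0$ for every $m\in\cE$ then alternative (b) holds.
\end{proposition}

Finiteness and the statement on basins could be quoted from \cite{BV}. In our setting they have
an elementary proof, based on the next two lemmas. Both are stated under the hypothesis of the
proposition.

\begin{lemma}\label{l.lusin}
For every $m\in\cE$ and $t>0$ there are compact sets $K\subset\Lambda$ and $F\subset X$ such
that
$$
\mu(K)>1-t,\qquad m(F)<t,\qquad \pi^{-1}(K)\setminus F\subset B(m).
$$
\end{lemma}

\begin{proof}
Let $a=-\lambda^c(m)/3$. By the ergodic theorem, there are $C\ge1$ and a compact set
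$Y\subset X\cap B(m)$ with $m(Y)>1-t$ such that $J_n\le Ce^{-2an}$ on $Y$ for all $n\ge0$.
Choose $r_0>0$ such that $\log J$ varies by less than $a$ over distances up to $r_0$. By
induction on $n$, a center arc of length at most $r_0/C$ that meets $Y$ has $n$th iterate of
length at most $r_0e^{-an}$. So it is contained in $B(m)$. By the fiber bundle property, points
of a center leaf that are close in $N$ are uniformly close along the leaf. Hence there is $r>0$
such that $B(m)$ contains every $x\in X$ whose distance to $Y\cap\cW^c(x)$ is less than $r$.
The distance to the empty set is taken to be infinite.

The map $\xi\mapsto Y\cap\xi$ takes values in the space of compact subsets of $N$, where we
regard the empty set as an isolated point. It is upper semicontinuous, and therefore Borel.
By Lusin's theorem, it is continuous on some compact set $K\subset\Lambda$ with $\mu(K)>1-t$.
Then
$$
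F=\{x\in\pi^{-1}(K):\operatorname{dist}(x,Y\cap\cW^c(x))\ge r\}
$$
is compact and disjoint from $Y$, and $\pi^{-1}(K)\setminus F\subset B(m)$.
\end{proof}

For $t<1/2$, the set $\pi^{-1}(K)\setminus F$ has positive $m$-measure and is open in each
center leaf. So the finite measure obtained by integrating center arc length against $\mu$ gives
positive weight to $B(m)$, for every $m\in\cE$. The basins being disjoint, $\cE$ is countable.
Fix sets $K_{m,j}$ and $F_{m,j}$ as in Lemma~\ref{l.lusin}, for each $m\in\cE$ and $t=1/j$.

\begin{lemma}\label{l.capture}
Let $\nu_n$ be probabilities on $X$, not necessarily invariant, that converge to a Gibbs
$u$-state $\nu$. Suppose $\nu_n(\pi^{-1}(K_{m,j}))\to\mu(K_{m,j})$ for all $m$ and $j$. Then
there is $m\in\cE$ such that $\nu_n(B(m))>0$ for all large $n$.
\end{lemma}

\begin{proof}
The ergodic components of $\nu$ belong to the countable set $\cE$. So $\nu\ge c\,m$ for some
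$m\in\cE$ and $c>0$, and then $\nu(F_{m,j})\le1-c(1-1/j)$. Since $F_{m,j}$ is compact,
$$
\liminf_n\nu_n(B(m))\ge\mu(K_{m,j})-\nu(F_{m,j})\ge c(1-1/j)-1/j.
$$
The last expression is positive for large $j$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p.contracting}]
By ergodic decomposition, every Gibbs $u$-state supported in $X$ has negative center exponent.
For any $x$, the number $\limsup_n n^{-1}\log J_n(x)$ is the center exponent of some
accumulation point of the empirical measures of $x$. By Proposition~\ref{p.gibbs}(4), it is
negative almost everywhere on each strong unstable leaf in $X$. So the center is mostly
contracting.

If $\cE$ were infinite, it would contain a sequence of distinct measures $m_n$ converging to a
Gibbs $u$-state. They all project to $\mu$, so Lemma~\ref{l.capture} gives $m\in\cE$ with
$m_n(B(m))>0$ for all large $n$. By ergodicity this means $m_n=m$, a contradiction. So $\cE$ is
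finite.

Let $G$ be the set of points of $\Lambda$ whose forward orbit visits each $K_{m,j}$ with
frequency $\mu(K_{m,j})$. Then $\mu(G)=1$. Consider a point $x$ in the stable set of $X$ such
that $\pi(x)\in W^s(G)$ and all accumulation points of its empirical measures are Gibbs
$u$-states. By Propositions~\ref{p.projection} and~\ref{p.gibbs}(4), the points of the stable
set that fail these conditions have zero volume in every strong unstable leaf. Choose
$y\in\cW^s(x)$ with $\pi(y)\in G$. Its empirical measures have the same accumulation points as
those of $x$, so Lemma~\ref{l.capture} applies to any convergent subsequence of them. Hence the
orbit of $y$ meets $B(m)$ for some $m\in\cE$, and so $x\in B(m)$. By the absolute continuity of
$\cW^u$, the basins of the elements of $\cE$ cover almost all of the stable set of $X$. The
physical measures supported in $X$ are those elements whose basin has positive volume.

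For the Bernoulli property we quote a theorem of Ledrappier~\cite{Le84}; see also Ornstein,
Weiss~\cite{OW}, which is the source used in \cite{VY}. It states that if an ergodic measure of
a $C^k$, $k>1$ diffeomorphism has no zero Lyapunov exponents and has absolutely continuous
conditional measures on its unstable manifolds then, for some $l\ge1$, it is the average of $l$
cyclically permuted measures that are Bernoulli for the $l$th iterate. This applies to every
$m\in\cE$: as $\lambda^c(m)<0$, no exponent vanishes and the unstable manifolds are the leaves
of $\cW^u$.
\end{proof}

\subsection{End of the proof}

Propositions~\ref{p.isometric} and~\ref{p.contracting} establish the dichotomy for every
attractor. It remains to see that almost every point of $N$ lies in the stable set of some
$\cW^c(\Lambda)$.

In each strong unstable leaf, the empirical measures of almost every point $x$ accumulate on a
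Gibbs $u$-state, whose support is contained in the closure of the forward orbit of $x$. By
Propositions~\ref{p.gibbs}(3) and~\ref{p.projection}, that support meets $\cW^c(\Lambda)$ for
some attractor $\Lambda$. The stable set of $\cW^c(\Lambda)$ is open and invariant, so it
contains $x$. By the absolute continuity of $\cW^u$, these finitely many stable sets cover a
full volume subset of $N$. This finishes the proof of Theorem~\ref{t.B}. \qed

\end{document}
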